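# Exact Bisection in the PIE Model with Optimal Dependence on the Planted Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the planted model with permutation-invariant random edges (PIE), noise is added to an arbitrary graph that has no edges between two hidden halves $L$ and $R$. Let $m$ be the number of noise edges. Makarychev, Makarychev and Vijayaraghavan showed how to find a $\Theta(1)$-balanced cut of cost $O(m)+n\operatorname{polylog} n$.

We give a deterministic polynomial-time algorithm that finds an *exact bisection* of cost $O(\sqrt{bm})+n\operatorname{polylog} n$, where $b\le m$ is the cost of the planted cut. Under the Small-Set Expansion Hypothesis, the term $\sqrt{bm}$ is optimal up to a constant factor, even for algorithms that may return a $1/5$-balanced cut.

## 1 Introduction

Many algorithms for graph partitioning relax the balance constraint: they compete with the best bisection but return a cut whose sides only have linear size. Exact balance needs different methods. In the worst case, Räcke's decomposition trees [Räc08] give an $O(\log n)$ approximation for Minimum Bisection, while Arora, Rao and Vazirani [ARV09] achieve $O(\sqrt{\log n})$ with relaxed balance.

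Makarychev, Makarychev and Vijayaraghavan [MMV14] obtained a constant factor, with relaxed balance, in the following semi-random model.

**Definition 1.1 (PIE model).** A set $V$ of $n$ vertices is divided into halves $L$ and $R$. An adversary picks a graph $G$ on $V$ with no edge between the halves. A set $E_R$ of noise edges is drawn from any distribution invariant under the permutations of $V$ that preserve $L$ and $R$. The algorithm sees only $F=(V,E_G\cup E_R)$. We write $m=|E_R|$, and $b$ for the number of edges between $L$ and $R$.

Their algorithm finds a $\Theta(1)$-balanced cut of cost $O(m+n\log^3 n)$. The output need not be a bisection, and the bound does not improve when most noise edges lie inside $L$ and $R$. Our main result addresses both points.

**Theorem 1.2.** *There is a deterministic polynomial-time algorithm that, given a graph $F$ from the PIE model, finds a set $S$ of exactly $n/2$ vertices such that, with probability $1-O(n^{-2})$,*
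$$|E(S,V\setminus S)|=O\Big(\min\big\{\sqrt{bm}+n\log^6 n,\;\; m+n\log^2 n\big\}\Big).$$

In particular, if $b=\Omega(m)$ and $m=\Omega(n\log^2n)$, we get a constant factor relative to the planted cut with no loss of balance. For smaller $b$, the dependence on $b$ is best possible.

**Proposition 1.3.** *Assume the Small-Set Expansion Hypothesis and $NP\not\subseteq BPP$. For some constant $c>0$, no polynomial-time algorithm finds, with probability $2/3$ on every PIE distribution, a cut of cost at most $c\sqrt{bm}+n^{3/2}$ with at least $n/5$ vertices on each side.*

This is a routine consequence of a theorem of Raghavendra, Steurer and Tulsiani [RST12]; see Appendix B. Theorem 1.2 falls short of the bound $O(\sqrt{bm})$ with no additive term, which we neither prove nor refute.

### 1.1 Comparison with earlier results

| Work | Model | Balance | Cost |
|---|---|---|---|
| [Räc08] | worst case | exact | $O(b\log n)$ |
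| [MMV12], [CdM24] | independent crossing edges, monotone adversary | $\Theta(1)$ | $O(m)$ if $m\ge n\operatorname{polylog}n$ |
| [MMV14] | PIE | $\Theta(1)$ | $O(m+n\log^3n)$ |
| this paper | PIE | exact | $O(m+n\log^2 n)$ and $O(\sqrt{bm}+n\log^6n)$ |

When $G$ is empty, the PIE model contains every graph with a random labeling. In that case $\sqrt{bm}$ is a Cheeger-type bound. Raghavendra and Tan [RT12] obtained such bounds for bisections from SDP hierarchies, in time polynomial for each fixed value of $b/m$.

### 1.2 Model with Two Adversaries

As in [MMV14], we may fix the noise graph and randomize only its placement. Let $H$ be a graph with $n$ vertices and $m$ edges, let $\pi:V_H\to V$ be a random bijection, and let $F=(V,E_G\cup\pi(E_H))$. Adapting the notion of vertex spread from [PSSS22], call $\pi$ *$K$-spread* if
$$\Pr[\pi(x_1)=u_1,\dots,\pi(x_k)=u_k]\le (K/n)^k$$
for all $k$, all distinct $x_1,\dots,x_k$, and all $u_1,\dots,u_k$.

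In the PIE model, $E_R$ is distributed as $\pi(E_R)$ for an independent uniform permutation $\pi$ preserving $L$ and $R$. We condition on $E_R$ and call this graph $H$, which fixes $b$ and $m$. The permutation is $6$-spread, since $N(N-1)\cdots(N-k+1)\ge(N/e)^k$. Hence the second bound of Theorem 1.2 is a special case of the next theorem.

**Theorem 1.4.** *Let $G$ and $H$ be arbitrary and let $\pi$ be $K$-spread. Let $\mathrm{OPT}_k(G)$ be the least number of edges of $G$ leaving a set of size $k$. A deterministic polynomial-time algorithm, given $F$, finds for every $k$ a set of size exactly $k$ whose cut in $F$ has cost*
$$O\big(\mathrm{OPT}_k(G)\log n+m\log(2K)+n\log^2n\big).$$
*It succeeds with probability $1-O(n^{-2})$.*

### 1.3 Techniques

Dynamic programming on a decomposition tree handles exact size constraints. We therefore look for a tree in which the planted cut is cheap.

Any metric $y$ can be rounded to a tree. An edge $e$ is stretched by about $1+\sigma_y(e)$, where the *penalty* $\sigma_y(e)$ is the logarithm of the inverse measure of a suitable ball around $e$. Gradient ascent over the squared Euclidean metrics turns this rounding into a list of trees. Every cut costs, in one of them, little more than the total penalty of its edges.

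Penalties can be as large as $\log n$. However, each vertex has a majority edge type, $G$ or $H$, and we prove that the edges of the minority type have total penalty $O(m+n\log^2 n)$ for all such metrics simultaneously. This gives Theorem 1.4.

To reach $\sqrt{bm}$, we stop the decomposition once balls have measure $\operatorname{poly}(b/m)$. Inside the resulting clusters, the vertices dominated by $H$ are almost disconnected from the rest. The rest is handled by the trees above. The vertices dominated by $H$ span $O(m)$ edges. We either place them all on one side, or split them by Cheeger-type cuts into parts of the required sizes. Low-degree vertices then repair the balance.

**Technical Comparison.** Three ideas come from [MMV14]: removing long edges, Damage Control by a minimum cut, and describing $\pi$ through sampled neighbors in $G$ and $H$. We turn the last idea into an exponential-moment bound that holds at all distance scales, using the sketches of Indyk and Wagner [IW17]. The passage from low-stretch trees to cut approximation is due to Räcke [Räc08]; see also [AF09]. The random partitions are those of [CKR05, FRT04], with a volume-growth analysis as in [KLMN05]. The gradient argument is Zinkevich's [Zin03].

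## 2 Preliminaries

Graphs are simple, $\log$ has base 2, and $n$ exceeds an absolute constant. Let $E$ be the edge set of $F$. An edge of $E_G$ is a *$G$-edge*, and an edge of $\pi(E_H)$ is an *$H$-edge*. An edge may be both. We write $\deg_H(v)$ for the number of $H$-edges at $v\in V$.

The edge boundary of $S$ in $F$ is $\partial S$, and $\operatorname{vol}(S)=\sum_{v\in S}\deg_F(v)$. For a spanning subgraph $F'=(V,E')$ we use $\partial'$ and $\deg'$. Functions on vertices or edges are extended to sets by summation.

### 2.1 Metrics and trees

Let $\mathcal Y$ be the set of functions $y(u,v)=\|\varphi(u)-\varphi(v)\|^2$ on pairs of vertices that take values in $[0,1]$ and satisfy the triangle inequality. This set is convex. It contains the cut metric $\delta_S$ of each $S\subseteq V$. Let $\operatorname{Ball}(v,r)=\{u:y(u,v)\le r\}$.

A *decomposition tree* $T$ for $F'$ is a rooted tree whose nodes are subsets of $V$. The root is $V$, and the children of a node partition it. The tree is *complete* if its leaves are singletons. The tree edge above a node $U$ has capacity $|\partial'U|$.

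Let $S$ be a union of leaves. Label the leaves inside $S$ by 1 and the other leaves by 0. Define $\operatorname{cost}_T(S)$ as the least total capacity of tree edges with differently labeled ends, over all labelings of the internal nodes. Fix a representative $o(U)\in U$ for each node, and define the linear form
$$\Lambda_T(z)=\sum_{U\ne\text{root}}|\partial' U|\cdot z\big(o(U),o(\operatorname{parent}U)\big).$$

**Lemma 2.1.**

1. *$|\partial'S|\le\operatorname{cost}_T(S)\le\Lambda_T(\delta_S)$.*
2. *If $T$ is complete, then $\operatorname{cost}_T(S)\le\operatorname{cost}_T(S')+\operatorname{vol}(S\triangle S')$.*
3. *Fix $O(1)$ polynomially bounded integer weight functions on $V$. In polynomial time we can minimize $\operatorname{cost}_T(S)$ subject to any prescribed total weights of $S$.*

*Proof.* If $uv\in\partial'S$, the path between the leaves of $u$ and $v$ contains a tree edge with different labels. Its capacity counts $uv$. Labeling each node by the side of its representative gives the upper bound in (1). For (2), relabel the leaves in $S\triangle S'$. For (3), use dynamic programming over a node, its label, and the weights selected below it. ∎

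### 2.2 Penalties

Let $\mu$ be the probability measure on $V$ with $\mu(w)$ proportional to
$$1+\sum_{u\in N_F(w)}\frac1{\deg_F(u)}.$$
These numbers sum to at most $2n$, so $\mu(w)\ge1/(2n)$.

Fix $F'$ and $y\in\mathcal Y$. Let $\rho(v)$ be the average $y$-length of the edges of $F'$ at $v$, or 0 if there are none. Then
$$\sum_{uv\in E'}(\rho(u)+\rho(v))=2y(E').\tag{1}$$
For an edge $e\in E'$ with endpoint $v$, put
$$r(v,e)=y(e)+\rho(v)+n^{-3},\qquad \sigma_y(v,e)=\Big\lfloor\log\frac1{\mu(\operatorname{Ball}(v,12\,r(v,e)))}\Big\rfloor .$$
The *penalty* $\sigma_y(e)$ is the smaller of the values at the two endpoints. It lies in $[0,\log 2n]$.

### 2.3 Structural Properties — Definitions

**Definition 2.2.** A spanning subgraph $F'$ is *robust* if each of its non-isolated vertices has $\deg'(v)\ge\deg_F(v)/3$. Let $Z=Z(F')$ be the set of vertices that have more $H$-edges than $G$-edges in $F'$.

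A pair $(v,e)$, with $e\in E'$ incident on $v$, is *minor* if $v\in Z$ and $e$ is a $G$-edge, or if $v\notin Z$ and $e$ is an $H$-edge. An edge is *minor* if it belongs to a minor pair.

**Claim 2.3.** *If $F'$ is robust, then $\operatorname{vol}(Z)\le12m$. For every $S$, each edge of $\partial'(S\setminus Z)$ is minor or is a $G$-edge of $\partial'S$.*

*Proof.* Each $v\in Z$ has $\deg_H(v)\ge\deg'(v)/2\ge\deg_F(v)/6$. Now let $uv\in E'$ with $u\in S\setminus Z$ and $v\notin S\setminus Z$. If $uv$ is an $H$-edge, it is minor at $u$. Otherwise it is a $G$-edge, and either $v\in Z$, so that it is minor at $v$, or $v\notin S$. ∎

**Property 1 (Main Structural Property).** For an absolute constant $c_0$, every robust $F'$, every $y\in\mathcal Y$ and every integer $t\ge\log K$ satisfy
$$\sum_{(v,e)\text{ minor}}(\sigma_y(v,e)-t)_+\le c_0\Gamma_t,\qquad\text{where }\ \Gamma_t=K^{3/2}2^{-t/2}m+n\log^2n .$$

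Let $d=\lceil80Km/n+16\ln n\rceil$, and call $v$ a *hub* if $\deg_H(v)>d$. The next property is needed only in the PIE model.

**Property 2.** For each side, $L$ or $R$, and each integer $q$: if $N$ vertices of that side have $G$-degree at most $q$, then at most $N/20+4\ln n$ of them are hubs.

Section 6 proves that both properties hold with probability $1-O(n^{-2})$. Until then we assume that they hold.

## 3 Constructing the Trees

**Lemma 3.1.** *Suppose a polynomial-time procedure maps each rational $y\in\mathcal Y$ to a linear form $g_y$ with polynomially bounded coefficients and $g_y(y)\le c$. Then we can compute in polynomial time a list $y_1,\dots,y_N\in\mathcal Y$ such that every $z\in\mathcal Y$ has $g_{y_i}(z)\le c+2$ for some $i$.*

*Proof.* Identify forms with vectors. Let an integer $M=\operatorname{poly}(n)$ bound their Euclidean norms, and set $\theta=M^{-2}$ and $N=n^2M^2$. Start with $y_1=0$. Let $y_{i+1}\in\mathcal Y$ lie within distance $\theta/(2n)$ of the projection of $y_i+\theta g_{y_i}$ onto $\mathcal Y$.

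The set $\mathcal Y$ is given by linear and semidefinite constraints, and it contains a ball of inverse polynomial radius around the all-$\frac12$ vector. So the ellipsoid method [GLS88] finds such a point with $O(\log n)$-bit entries. Since $\mathcal Y$ has diameter at most $n$,
$$\|y_{i+1}-z\|^2\le\|y_i-z\|^2-2\theta\big(g_{y_i}(z)-g_{y_i}(y_i)\big)+2\theta .$$
Summing over $i$ shows that the average of $g_{y_i}(z)$ is at most $c+1+n^2/(2\theta N)\le c+2$. ∎

Call a decomposition tree *$y$-bounded* if its nodes at depth $i$ have diameter at most $4\cdot2^{-i}$. If the ends of $e$ are first separated at depth $i$, let $\operatorname{sep}(e)=2^{-i}$. If they are never separated, let $\operatorname{sep}(e)=0$. An edge leaves at most two nodes at each depth, so a $y$-bounded tree satisfies
$$\Lambda_T(y)\le32\sum_{e\in E'}\operatorname{sep}(e).\tag{2}$$

**Lemma 3.2.** *Let $y\in\mathcal Y$ and $I=O(\log n)$. For each $e\in E'$ fix an endpoint $v_e$ and a number $r_e\ge y(e)$. We can compute a $y$-bounded tree, with all leaves at depth $I$, such that*
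$$\sum_{e:\ \operatorname{sep}(e)\ge2r_e}\operatorname{sep}(e)\le2\sum_{e\in E'}y(e)\ln\frac1{\mu(\operatorname{Ball}(v_e,r_e))}.$$

*Proof.* Order $V$ by sampling from $\mu$ without replacement. For $1\le i\le I$, choose $x_i$ uniformly in $[2^{-i},2^{1-i}]$. The $i$-th *center* of $v$ is the first vertex of $\operatorname{Ball}(v,x_i)$. Two vertices share a node at depth $i$ if their first $i$ centers agree. This tree is $y$-bounded.

Fix $e=uv$ with $v=v_e$. Put $\ell=y(e)$ and $h(x)=\ln\mu(\operatorname{Ball}(v,x))$. Given $x_i=x\ge\ell$, the $i$-th centers of $u$ and $v$ differ with probability
$$1-\frac{\mu(\operatorname{Ball}(u,x)\cap\operatorname{Ball}(v,x))}{\mu(\operatorname{Ball}(u,x)\cup\operatorname{Ball}(v,x))}\le h(x+\ell)-h(x-\ell).\tag{3}$$
The function $h$ is nondecreasing and vanishes for $x\ge1$. Hence
$$\sum_{i:\,2^{-i}\ge2r_e}2^{-i}\Pr[i\text{-th centers differ}]\le\int_{2r_e}^\infty\big(h(x+\ell)-h(x-\ell)\big)\,dx\le-2\ell\,h(r_e).$$
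Summing over edges proves the bound in expectation.

To derandomize, apply conditional expectations to this sum. Each $x_i$ has $O(n^2)$ essentially different values, so we fix these first. Then we fix the order one vertex at a time. Given a prefix of the order, each event is either determined or still has the probability on the left of (3). ∎

**Theorem 3.3.** *Given $F$ and a robust $F'$, we can compute in polynomial time a list of complete decomposition trees for $F'$ with the following property. If $\partial'S$ consists of at most $\beta$ minor edges and at most $g$ other edges, then some tree $T$ in the list satisfies, for all integers $t\ge\log K$,*
$$\operatorname{cost}_T(S)=O\big((1+t)\beta+g\log n+\Gamma_t\big).$$

*Proof.* Given $y\in\mathcal Y$, apply Lemma 3.2 with $I=\lceil3\log n\rceil$. Let $v_e$ be the endpoint attaining $\sigma_y(e)$, and let $r_e=12\,r(v_e,e)$.

Refine the tree by making $v$ a singleton at each depth $i\ge1$ with $2^{-i}\le\rho(v)+n^{-3}$. The resulting tree $T_y$ is complete, and $\operatorname{sep}(uv)$ has grown by at most $\rho(u)+\rho(v)+n^{-3}$. The edges omitted from the sum in Lemma 3.2 had $\operatorname{sep}(e)<2r_e$. So (1) and (2) give
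$$\Lambda_{T_y}(y)\le c_1+c_1\sum_{e\in E'}(1+\sigma_y(e))\,y(e)$$
for an absolute constant $c_1$.

Apply Lemma 3.1 to $g_y(z)=\Lambda_{T_y}(z)-c_1\sum_{e\in E'}(1+\sigma_y(e))z(e)$, and output the trees $T_{y_i}$. Taking $z=\delta_S$, we find $y=y_i$ with
$$\operatorname{cost}_{T_y}(S)\le c_1+2+c_1\sum_{e\in\partial'S}(1+\sigma_y(e)).$$
By Property 1, the minor edges contribute at most $(1+t)\beta+c_0\Gamma_t$ to the sum. Each other edge contributes $O(\log n)$. ∎

*Proof of Theorem 1.4.* Take $F'=F$. Each vertex $v$ is in at most $\deg_H(v)$ minor pairs, so there are at most $2m$ minor edges. Let $S$ attain $\mathrm{OPT}_k(G)$. By Claim 2.3 and Theorem 3.3 with $t=\lceil3\log K\rceil$, some tree has
$$\operatorname{cost}_T(S\setminus Z)=O\big(\mathrm{OPT}_k(G)\log n+m\log(2K)+n\log^2n\big).$$
By Lemma 2.1(2), $\operatorname{cost}_T(S)$ exceeds this by at most $12m$. We output the set of size $k$ with the least cost over all trees. ∎

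## 4 Algorithm

It remains to prove the first bound of Theorem 1.2, so let $K=6$. If $b\le m/\log^2n$, Räcke's deterministic algorithm [Räc08] finds a bisection of cost $O(b\log n)=O(\sqrt{bm})$. Assume from now on that $b>m/\log^2n$.

**Parameters.** Let $\alpha\le1$ be the power of two with $\sqrt{b/m}\le\alpha<2\sqrt{b/m}$. Thus $\alpha\ge1/\log n$. Put
$$t=10+10\log(1/\alpha),\qquad B=c_3(\alpha m+n\log^6n),$$
where $c_3$ is a large constant, chosen after the others. Note that $t=O(1/\alpha)$ and $b/\alpha\le\alpha m$. Our goal is cost $O(B)$, so we may assume $B\le n^2/2$.

Let $p$ be the least integer $p\ge d$ such that *each* of $L$ and $R$ has at least $B/p$ vertices of $G$-degree at most $p$. Then $p\le\max\{d,n\}=O(n)$. Put $s=B/p$, so that $s\ge80\ln n$. By Property 2, the set
$$V_{\rm low}=\{v:\deg_F(v)\le2p\}$$
has at least $0.9s$ vertices on each side. We choose a *reservoir* $W\subseteq V_{\rm low}$ according to two cases.

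- **Rigid case ($p>d$).** Let $W=V_{\rm low}$. By the minimality of $p$, one side has at most $B/(p-1)\le2s$ vertices of $G$-degree less than $p$. We call that side $R$.
- **Loose case ($p=d$).** Here $s\ge2\alpha n$, because $dn=O(m+n\log n)$. Divide $V_{\rm low}$ into $1/\alpha$ groups of size at most $\lceil\alpha n\rceil$. Some group contains at least $\alpha^2n$ vertices of $L$, and some group contains at least $\alpha^2n$ vertices of $R$. Let $W$ be the union of these two groups. Then $p|W|=O(B)$.

The algorithm tries all values of $m$, $\alpha$ and $p$, and all pairs of groups. It returns the best bisection found, including those from Räcke's algorithm and Theorem 1.4. We analyze the run with the correct choices.

Call a set $S$ *repairable* if both $S$ and its complement have at most $n/2$ vertices outside $W$. Moving vertices of $W$ out of the larger side turns it into a bisection, at extra cost at most $2p\,\big||S|-n/2\big|$.

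> **One round, given $y\in\mathcal Y$.**
>
> 1. Build a decomposition tree $T$ for $F$. Its leaves are called *clusters*.
> 2. Remove long edges and run Damage Control, obtaining a robust subgraph $F'$.
> 3. Choose disjoint *pieces*, each inside a cluster. For each piece $P$, compute a polynomial-size *menu* of subsets of $P$.
> 4. Consider the sets $S=S_0\triangle\bigcup_PJ_P$, where $S_0$ is a union of clusters and $J_P$ is in the menu of $P$. For each value of $(|S|,|S\cap W|)$, minimize the *nominal cost* $\operatorname{cost}_T(S_0)+\sum_P|\partial J_P|$.
> 5. Turn each repairable minimizer into a bisection.

The nominal cost is at least $|\partial S|$. Step 4 is the dynamic program of Lemma 2.1, with the table at each cluster filled in by a knapsack computation over its menus.

### 4.1 Analysis

Let $\gamma=t$ in the rigid case and $\gamma=1/\alpha$ in the loose case. Section 5 describes Step 3 and proves the following lemma.

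**Lemma 4.1.** *A round also computes a linear form $\Lambda_y$ with polynomially bounded coefficients such that:*

1. *$\Lambda_y(y)\le c_2(\gamma\,y(E)+1)$, for an absolute constant $c_2$ independent of $c_3$.*
2. *If $\Lambda_y(\delta_L)\le B/100$, the round finds a bisection of cost $O(B)$.*

*Proof of Theorem 1.2.* Apply Lemma 3.1 with $g_y(z)=\Lambda_y(z)-c_2\gamma z(E)$, running one round for each $y_i$. In some round,
$$\Lambda_y(\delta_L)\le c_2\gamma b+c_2+2\le B/100.$$
That round finds a bisection of cost $O(B)=O(\sqrt{bm}+n\log^6n)$. ∎

### 4.2 Light Clusters

**Lemma 4.2.** *We can compute a decomposition tree $T$ for $F$, and a scale $r_C\ge n^{-2}/2$ for each leaf $C$, such that:*

1. *$C$ has diameter at most $8r_C$.*
2. *If $|C|>1$, then $\mu(\operatorname{Ball}(v,r_C/5))<4^{-t}$ for all $v\in C$.*
3. *$\Lambda_T(y)+\sum_Cr_C|\partial C|=O(t\,y(E)+1)$.*

*Proof.* Let $f(v)$ be the least radius with $\mu(\operatorname{Ball}(v,f(v)))\ge4^{-t}$. The triangle inequality gives $|f(u)-f(v)|\le y(u,v)$. Apply Lemma 3.2 to $F$ with $I=\lceil2\log n\rceil$, arbitrary endpoints $v_e$, and $r_e=\max\{y(e),f(v_e)\}$. Call the resulting tree $T_0$.

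For each $1\le i<I$, choose $\theta_i\in[2^{-i}/4,2^{-i}/2]$ to minimize the number $k_i$ of edges $uv$ with $f(u)\ge\theta_i>f(v)$. These intervals have disjoint interiors, so averaging gives $\sum_i2^{-i}k_i\le4y(E)$.

Build $T$ from the root down. Consider an internal node at depth $i-1$, with $i<I$. Its vertices with $f(v)\ge\theta_i$ form one child, which is a leaf of scale $2^{-i}$. Its other vertices are grouped according to the nodes of $T_0$ at depth $i$. At depth $I$, all remaining vertices become singleton leaves of scale $2^{-I}$. The tree is $y$-bounded, and items 1 and 2 follow.

Suppose $e$ is first separated at depth $i<I$. Either it is counted in $k_i$, or $T_0$ first separates it at depth $i$ and $f(v_e)<2^{-i}/2$. In the latter case, $2^{-i}<2y(e)$ or $2^{-i}\ge2r_e$. The edges first separated at depth $I$ contribute at most 1 in total. Lemma 3.2 now gives
$$\sum_e\operatorname{sep}(e)\le(6+4t)\,y(E)+1.$$
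Item 3 follows from (2) and from $\sum_Cr_C|\partial C|\le2\sum_e\operatorname{sep}(e)$. ∎

### 4.3 Long Edges Removal and Damage Control

Delete all edges between clusters. Inside each cluster $C$, delete the edges with $y(e)>r_C/200$. Let $F'$ denote the current graph, and let $\operatorname{del}(v)=\deg_F(v)-\deg'(v)$. Initially all vertices are *active*. Apply the following operations for as long as possible.

- **Peeling.** If an active $v$ has $\operatorname{del}(v)\ge2\deg'(v)$, delete its edges and make it inactive.
- **Discarding (rigid case only).** If a set $Y$ of active vertices in one cluster has $\operatorname{del}(Y)>\frac p{20}|Y|+2|\partial'Y|$, delete all edges incident on $Y$ and make $Y$ inactive.

A minimum cut computation finds such a set $Y$ if one exists. Let $D$ be the set of discarded vertices. The final graph $F'$ is robust. In the rigid case, summing over clusters shows that every set $Y$ of active vertices satisfies
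$$\operatorname{del}(Y)\le\tfrac p{20}|Y|+2|\partial'Y|.\tag{4}$$

Define $\operatorname{price}(v)=p/20$ for $v\in D$, and $\operatorname{price}(v)=\operatorname{del}(v)$ otherwise.

**Lemma 4.3.** $\sum_Cr_C\operatorname{price}(C)=O(t\,y(E)+1)$.

*Proof.* Let $\Phi_C$ be the sum of $\operatorname{del}$ over the active vertices of $C$. Peeling $v$ lowers it by $\operatorname{del}(v)-\deg'(v)\ge\deg_F(v)/3$. Discarding $Y$ lowers it by $\operatorname{del}(Y)-|\partial'Y|\ge p|Y|/20$. So $\operatorname{price}(C)$ is at most three times the initial value of $\Phi_C$.

That value is $|\partial C|$ plus twice the number of long edges in $C$. Each long edge has $r_C<200\,y(e)$, so Lemma 4.2 finishes the proof. ∎

Apply Theorem 3.3 to $F'$, and call its trees the *inner trees*. Call a set *cheap* if it costs at most $B_0$ in some inner tree, where $B_0$ is given by the next lemma.

**Lemma 4.4.** *For some $B_0=O(\alpha^5m+n\log^2n)$, there are at most $B_0$ minor pairs in $F'$, and $S\setminus Z$ is cheap whenever $\partial'S$ contains no $G$-edge.*

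*Proof.* An edge $e$ of $F'$ in a cluster $C$ has $r(v,e)\le r_C/100+n^{-3}$ at both ends. For large $n$ this gives $12\,r(v,e)\le r_C/5$, and hence $\sigma_y(v,e)\ge2t$. By Property 1, there are at most $c_0\Gamma_t/t$ minor pairs. Claim 2.3 and Theorem 3.3 then give an inner tree in which $S\setminus Z$ costs $O(\Gamma_t)$. Finally, $2^{-t/2}\le\alpha^5$. ∎

## 5 Bounding the Cost of the Bisection

We now prove Lemma 4.1. Let $o(v)$ be the representative of the cluster containing $v$. In both cases we take
$$\Lambda_y(z)=\Lambda_T(z)+\sum_v\psi(v)\,z(v,o(v))$$
for suitable polynomially bounded weights $\psi\ge0$. By Lemma 4.2, part 1 of Lemma 4.1 follows from
$$\sum_Cr_C\,\psi(C)=O(\gamma\,y(E)+1).\tag{5}$$

Let $S_0$ be the union of the clusters whose representatives lie in $L$, and let $X=L\triangle S_0$. Then $X$ consists of the vertices that the planted cut separates from their representatives. The hypothesis of part 2 gives
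$$\operatorname{cost}_T(S_0)+\psi(X)\le B/100.\tag{6}$$
Edges of $F'$ stay inside clusters, so $\partial'X=\partial'L$. This set contains no $G$-edge.

### 5.1 The Rigid Case

Take $\psi=\operatorname{price}$, so that (5) is Lemma 4.3. The pieces are the clusters.

Intersecting the nodes of an inner tree $T'$ with a cluster $C$ gives a decomposition tree $T'_C$ for $F'[C]$. The capacities of these trees add up to those of $T'$. Therefore
$$\sum_C\operatorname{cost}_{T'_C}(J\cap C)\le\operatorname{cost}_{T'}(J)\quad\text{for all }J\subseteq V.\tag{7}$$
For each $T'$ and each attainable value of $(|J|,|J\cap W|,\operatorname{del}(J))$, the menu of $C$ contains a set $J\subseteq C$ minimizing $\operatorname{cost}_{T'_C}(J)$. Note that $|\partial J|\le\operatorname{cost}_{T'_C}(J)+\operatorname{del}(J)$.

We will move $Z_R=Z\cap R$ to the side of $L$. First we show that this set is small.

**Claim 5.1.** $|Z_R|\le2.2s$, $\ |Z_R\setminus W|\le0.35s$, *and* $\operatorname{del}(Z_R)\le B$.

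*Proof.* An edge of $\partial'Z_R$ either crosses $(L,R)$ or leaves $Z$, and in the latter case it is minor. So $|\partial'Z_R|\le b+B_0$. Each $G$-edge at a vertex of $Z_R$ is deleted or forms a minor pair with that vertex. The vertices of $Z$ are active, so (4) gives
$$\sum_{v\in Z_R}\deg_G(v)\le\operatorname{del}(Z_R)+B_0\le\tfrac p{20}|Z_R|+2b+3B_0\le\tfrac p{20}(|Z_R|+s).$$

Let $z_0$ vertices of $Z_R$ have $G$-degree less than $p$, and let $z_1$ be the number of the others. By the choice of $R$, we have $z_0\le2s$. The display gives $20z_1\le z_0+z_1+s$, so $z_1\le0.2s$. This proves the first bound, and the display then gives the third.

A vertex outside $W$ with $G$-degree less than $p$ is a hub. By Property 2, $R$ contains at most $0.1s+4\ln n\le0.15s$ such vertices. Adding $z_1$ proves the second bound. ∎

Let $J^*=(X\triangle Z_R)\setminus D$ and $S^*=S_0\triangle J^*$. The vertices of $D$ are isolated in $F'$, so
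$$\partial'J^*=\partial'(L\triangle Z_R)=\partial'(R\setminus Z).$$
These edges are all minor by Claim 2.3. The proof of Lemma 4.4 applies to any set with such a boundary, so $J^*$ is cheap. Also,
$$\operatorname{del}(J^*)\le\psi(X)+\operatorname{del}(Z_R)=O(B).$$
By (6) and (7), Step 4 finds a set of nominal cost $O(B)$ that has the same size as $S^*$ and the same number of vertices in $W$.

It remains to check the balance. We have $S^*\triangle L=Z_R\cup(X\cap D)$, and (6) gives $|X\cap D|\le0.2s$. So $S^*$ and $L$ differ in at most $0.55s$ vertices outside $W$. Since $W$ has at least $0.9s$ vertices in each of $L$ and $R$, the set $S^*$ is repairable, and so is the set found in Step 4. Its size differs from $n/2$ by at most $2.4s$. The repair therefore costs $O(ps)=O(B)$. ∎

### 5.2 The Loose Case

Here $D=\varnothing$ and $\operatorname{price}=\operatorname{del}$. Put $\eta=\alpha^2/10$.

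**Pieces.** Start with the nonempty sets $C\setminus W$, and perform two steps. Both use Lemma 2.1(3) on the inner trees.

1. While there are a piece $P$ and a cheap set $S$ with $|P\cap S|,|P\setminus S|\ge\eta^2n$, split $P$ along $S$.
2. Then treat once each piece $P$ with $|P|>\eta n$. Among the cheap sets $S$ with $|P\setminus S|<\eta^2n$, choose one minimizing $\operatorname{vol}(P\cap S)$, and split $P$ along it. The set $S=V$ is always eligible.

There are at most $\eta^{-2}+\eta^{-1}$ splits, and each cuts at most $B_0$ edges of $F'$. Call an edge of $F'$ *extra* if it touches $W$ or joins two pieces. The number of extra edges is
$$O(p|W|+\alpha^{-4}B_0)=O(B).$$

A final piece is *large* if it has more than $\eta n$ vertices, and *small* otherwise. By Lemma 4.4, $V\setminus Z$ is cheap, and hence so is $Z$. Thus after the first step each piece has $|P\cap Z|<\eta^2n$ or $|P\setminus Z|<\eta^2n$. In the latter case, $Z$ is eligible in the second step. Consequently the large pieces are of two types:

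- *type $G$*, with $|P\cap Z|<\eta^2n$;
- *type $H$*, the others, whose total volume is at most $\operatorname{vol}(Z)\le12m$.

**Weights.** For a piece $P\subseteq C$, let $y[P]$ be the total length of the edges of $F'[P]$. Define
$$\chi(P)=\operatorname{del}(P)+\frac{y[P]}{\alpha r_C},\qquad \psi(v)=\operatorname{del}(v)+\frac{\chi(P)}{|P|}\quad(v\in P),$$
and let $\psi=0$ on $W$. Lemma 4.3 and $t=O(1/\alpha)$ give (5). With $q_P=|X\cap P|/|P|$, inequality (6) implies
$$\sum_P\big(\operatorname{del}(X\cap P)+q_P\chi(P)\big)\le B.\tag{8}$$

**Menus.** For $J\subseteq P$, let $\operatorname{out}_P(J)$ be $\operatorname{del}(J)$ plus the number of edges of $F'$ between $J$ and $P\setminus J$. This accounts for every edge of $\partial J$ that is not extra. Appendix A proves the following Cheeger-type bound.

**Lemma 5.2.** *Given a large piece $P$ and an integer $k=q|P|$ with $0\le q\le1$, we can find $J\subseteq P$ such that*
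$$k-\eta^2n\le|J|\le k,\qquad \operatorname{out}_P(J)=O\big(\alpha\operatorname{vol}(P)+q\chi(P)\big).$$

The menu of a small piece is $\{\varnothing,P\}$. The menu of a large piece contains, for each $k$, the set from Lemma 5.2. It also contains a set minimizing $\operatorname{del}(S\cap P)$ among the sets $S\cap P$ of size $k$ with $S$ cheap, if there is one.

**A good selection.** We choose menu items $J_P$ whose sizes imitate those of the sets $X\cap P$.

- *Type $G$.* The set $X\setminus Z$ is cheap by Lemma 4.4. So the menu contains $J_P$ with $|J_P|=|(X\setminus Z)\cap P|$ and $\operatorname{out}_P(J_P)\le B_0+\operatorname{del}(X\cap P)$. Its size is within $\eta^2n$ of $|X\cap P|$.
- *Type $H$.* Use Lemma 5.2 with $k=|X\cap P|$.
- *Small pieces.* Sort the small pieces inside $S_0$ by increasing $\operatorname{del}(P)/|P|$. Take the longest prefix of total size at most $\sum q_P|P|$, summing over these pieces. Set $J_P=P$ on the prefix and $J_P=\varnothing$ on the rest. The total size falls short by at most $\eta n$. By the optimality of the greedy solution to fractional knapsack, the total of $\operatorname{del}$ is at most $\sum q_P\operatorname{del}(P)$. Treat the small pieces outside $S_0$ in the same way.

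Let $S^*=S_0\triangle\bigcup_PJ_P$. There are at most $1/\eta$ large pieces. By (6), (8) and the bound on extra edges, the nominal cost of $S^*$ is
$$O(B+B_0/\eta+\alpha m)=O(B).$$
Moreover,
$$\big||S^*\setminus W|-|L\setminus W|\big|\le\eta^{-1}\cdot\eta^2n+2\eta n\le\alpha^2n.$$
Since $W$ has at least $\alpha^2n$ vertices in each of $L$ and $R$, the set $S^*$ is repairable. So is the corresponding minimizer in Step 4, and its repair costs at most $2p|W|=O(B)$. This completes the proof of Lemma 4.1. ∎

## 6 Structural Properties — Proofs

We use the randomness of $\pi$ through one inequality. For nonnegative functions $g_x$ on $V$, expanding the product and applying the spread condition gives
$$\mathbb E\prod_{x\in V_H}\big(1+g_x(\pi(x))\big)\le\exp\Big(\frac Kn\sum_x\sum_ug_x(u)\Big).\tag{9}$$

### 6.1 Proof of Structural Property 2

**Lemma 6.1.** *For fixed weights $a_u\in[0,1]$, with probability at least $1-n^{-4}$,*
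$$\sum_{u\text{ a hub}}a_u\le\frac1{20}\sum_ua_u+4\ln n.$$

*Proof.* At most $2m/d$ vertices $x$ of $H$ have degree above $d$. Apply (9) with $g_x(u)=e^{a_u}-1\le2a_u$ for these vertices, and $g_x=0$ for the rest. The exponential of the left-hand side then has expectation at most $\exp(\frac1{20}\sum_ua_u)$. Apply Markov's inequality. ∎

A union bound over the $O(n)$ sets in Property 2 shows that it holds with probability $1-O(n^{-3})$.

We also need to compare $\mu$ with a measure that depends only on $G$. Define
$$\nu(w)=\sum_{u\in N_G(w)}\frac1{\max\{\deg_G(u),d\}}.$$

**Corollary 6.2.** *With probability at least $1-n^{-3}$, every $w$ has $\nu(w)\le8n\,\mu(w)$.*

*Proof.* This is clear if $\nu(w)\le1$. Otherwise apply Lemma 6.1 with $a_u=d/\max\{\deg_G(u),d\}$ on $N_G(w)$. The total weight is $d\nu(w)\ge16\ln n$, so the non-hubs carry at least half of it. A non-hub has $\deg_F(u)\le2\max\{\deg_G(u),d\}$. Hence
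$$2n\,\mu(w)\ge\sum_{u\in N_F(w)}\frac1{\deg_F(u)}\ge\frac{\nu(w)}4.\qquad∎$$

### 6.2 Proof of the Main Structural Property

We use the following result of Indyk and Wagner [IW17, Theorem 2.2]. A Euclidean metric on $N$ labeled points, with ratio at most $\Phi$ between its largest and smallest distances, has a sketch of
$$O\big(\varepsilon^{-2}\log(1/\varepsilon)\,N\log N+N\log\log\Phi\big)$$
bits from which all distances can be recovered within a factor $1+\varepsilon$.

**Theorem 6.3 (Main Structural Theorem).** *If $\pi$ is $K$-spread, then Property 1 holds with probability $1-O(n^{-2})$.*

*Proof.* The property is trivial for $t>\log2n$. Fix an integer $t\in[\log K,\log2n]$ and a power of two $\Delta\in[1,n]$. Put
$$U_\Delta=\{x\in V_H:\deg_H(x)\ge\Delta\},\quad q=\lceil n/\Delta\rceil,\quad \xi=\max\{1,d/\Delta\},\quad \lambda=\sqrt{\xi2^{-t}/K}.$$

**Step 1: sampling neighbors.** Choose uniform $q$-subsets $Q_G\subseteq V$ and $Q_H\subseteq V_H$. For each $u$ with $\deg_G(u)\ge\Delta$, let $a(u)$ be a uniform element of $N_G(u)\cap Q_G$, if this set is nonempty. For $x\in U_\Delta$, define $h(x)\in N_H(x)\cap Q_H$ in the same way. Denote all these choices by $\omega$. They are independent of $\pi$, and the choices for $G$ are independent of those for $H$.

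Each such $a(u)$ or $h(x)$ is defined with probability at least $1-1/e>1/2$. By symmetry, when defined it is a uniform neighbor. Let $A$ be the domain of $a$.

Given $\pi$, $\omega$ and $y$, put $\hat y=y+n^{-3}$. Suppose $h(x)$ is defined and $\pi(x)\in A$. With $w=\pi(h(x))$, set
$$\operatorname{rank}(x)=\big|\{u\in A:\ \hat y(a(u),w)\le2\,\hat y(a(\pi(x)),w)\}\big|,\qquad \operatorname{score}(x)=\Big(\log\frac{\lambda n}{\operatorname{rank}(x)}\Big)_+ .$$
All other $x$ have score 0. Let
$$\Sigma(\pi,\omega)=\max_{y\in\mathcal Y}\sum_x\operatorname{score}(x).$$

**Step 2: the total score is small.** Fix $\omega$. Consider the vectors $\varphi(w)$ for $w\in Q_G$ and $\varphi(\pi(x))$ for $x\in Q_H$, where $\varphi$ realizes $y$. Give each of these $2q$ points a private extra coordinate of size $\sqrt{n^{-3}/2}$. Their squared distances are then given by $\hat y$ and lie in $[n^{-3},2]$.

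By the sketching theorem, there is a fixed family of $n^{O(q)}$ matrices indexed by $Q_G\times Q_H$ with the following property. For every $\pi$ and $y$, some member $M$ satisfies
$$\hat y(w,\pi(x))\le M(w,x)\le2\,\hat y(w,\pi(x))\quad\text{for all }w\in Q_G,\ x\in Q_H.\tag{10}$$

Fix a member $M$. For $x$ with $h(x)$ defined and $u\in A$, let
$$k_x(u)=\big|\{u'\in A:M(a(u'),h(x))\le M(a(u),h(x))\}\big|,\qquad g_x(u)=\Big(\sqrt{\lambda n/k_x(u)}-1\Big)_+ .$$
Let $g_x(u)=0$ in all other cases. These functions do not depend on $\pi$. The $i$-th smallest value of $k_x$ is at least $i$, so
$$\sum_ug_x(u)\le\sum_{1\le i\le\lambda n}\sqrt{\lambda n/i}\le2\lambda n.$$

If (10) holds, then $k_x(\pi(x))\le\operatorname{rank}(x)$ whenever the rank is defined. Hence $2^{\operatorname{score}(x)/2}\le1+g_x(\pi(x))$ for all $x$. Applying (9) and summing over $M$, we obtain
$$\mathbb E_\pi\,2^{\Sigma(\pi,\omega)/2}\le n^{O(q)}e^{2K\lambda|U_\Delta|}.$$
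By Jensen's inequality, the same bound holds with $\mathbb E_\omega\Sigma$ in place of $\Sigma$. So, with probability at least $1-n^{-4}$ over $\pi$,
$$\mathbb E_\omega\Sigma(\pi,\omega)=O\big(K\lambda|U_\Delta|+(n/\Delta)\log n\big).\tag{11}$$

From now on, fix a $\pi$ that satisfies Corollary 6.2 and satisfies (11) for all $O(\log^2n)$ pairs $(t,\Delta)$. This excludes an event of probability $O(n^{-2})$.

**Step 3: large penalties force large scores.** Fix any robust $F'$ and any $y\in\mathcal Y$. Probabilities now refer to $\omega$. Let $\kappa_v=\min\{\deg_G(v),\deg_H(v)\}$. Let $\kappa_{v,j}$ count the minor pairs $(v,e)$ with $\sigma_y(v,e)\ge j$, and let $\Pi_v=\sum_{j>t}\kappa_{v,j}$. We must bound $\sum_v\Pi_v$.

Consider a vertex $v=\pi(x)$ that is in a minor pair. Its *majority graph* is $H$ if $v\in Z$, and $G$ otherwise. At least $\deg'(v)/2$ edges of $F'$ at $v$ belong to the majority graph. At most $\deg'(v)/4$ edges of $F'$ at $v$ are longer than $4\rho(v)$. Robustness therefore gives two facts:

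- At least a $1/12$ fraction of all the majority graph's edges at $v$ have length at most $4\rho(v)$.
- The degree of $v$ in the majority graph is at least $\deg_F(v)/6$. Hence $\kappa_v\ge1$, and the degree of $v$ in the other graph is at most $6\kappa_v$.

Suppose $\kappa_v\ge\Delta$. Let $\mathcal E_j$ be the event that $a(v)$ and $h(x)$ are both defined, the edge sampled in the majority graph has length at most $4\rho(v)$, and the other sampled edge $e$ forms a minor pair with $\sigma_y(v,e)\ge j$. Then
$$\Pr[\mathcal E_j]\ge\frac14\cdot\frac1{12}\cdot\frac{\kappa_{v,j}}{6\kappa_v}=\frac{\kappa_{v,j}}{288\,\kappa_v}.$$

Let $\mathcal B_j$ be the largest ball around $v$ of $\mu$-measure at most $2^{-j}$, or the empty set if there is none. Let $N_j=|\{u\in A:a(u)\in\mathcal B_j\}|$.

On $\mathcal E_j$, write $w=\pi(h(x))$ and $r=r(v,e)$. Then $\hat y(a(v),w)\le4r$ and $y(v,w)\le4r$. So every $u$ counted in $\operatorname{rank}(x)$ has $a(u)\in\operatorname{Ball}(v,12r)\subseteq\mathcal B_j$. Thus $\operatorname{rank}(x)\le N_j$ on $\mathcal E_j$. Without any conditioning, Corollary 6.2 gives
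$$\mathbb E N_j\le\sum_{u:\,\deg_G(u)\ge\Delta}\frac{|N_G(u)\cap\mathcal B_j|}{\deg_G(u)}\le\xi\,\nu(\mathcal B_j)\le8\xi n2^{-j}.$$

For $j=t+i$, Markov's inequality now yields $\Pr[N_j>\lambda n2^{-i/2}]\le8K\lambda2^{-i/2}$. If $\mathcal E_j$ occurs and $N_j\le\lambda n2^{-i/2}$, then $\operatorname{score}(x)\ge i/2$. Therefore
$$2\,\mathbb E\operatorname{score}(x)\ge\sum_{i\ge1}\Pr[\operatorname{score}(x)\ge i/2]\ge\frac{\Pi_v}{288\,\kappa_v}-20K\lambda.$$
Summing over $v$ and using (11), we get
$$\sum_{v:\,\kappa_v\ge\Delta}\frac{\Pi_v}{\kappa_v}=O\Big(\sqrt{K\xi2^{-t}}\;|U_\Delta|+\frac n\Delta\log n\Big).\tag{12}$$

**Step 4: summing over degrees.** Multiply (12) by $\Delta$ and sum over the powers of two. Since $\sum_{\Delta\le\kappa}\Delta\ge\kappa$, the left-hand side becomes at least $\sum_v\Pi_v$. On the right,
$$\sum_{\Delta\ge d}\Delta|U_\Delta|\le4m,\qquad\sum_{\Delta<d}\sqrt{d\Delta}\,|U_\Delta|\le4dn=O(Km+n\log n).$$
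Using $K2^{-t}\le1$, we conclude that $\sum_v\Pi_v=O(K^{3/2}2^{-t/2}m+n\log^2n)$. ∎

## Appendix A: Proof of Lemma 5.2

We work in the graph $F'[P]$. Let $r$ be the scale of the cluster containing $P$, and let $w(v)=\sum_{e\ni v}\sqrt{y(e)/r}$. By Lemma 4.2, each ball of radius $r/5$ around a vertex of $P$ has fewer than $k_0=2n4^{-t}$ vertices. Our choice of $t$ gives $16k_0\le\eta^2n$.

**Splitting.** *Every $Q\subseteq P$ with $|Q|\ge4k_0$ can be split into two parts of size at least $|Q|/4$ by cutting at most $c\,w(Q)$ edges, for an absolute constant $c$.*

The Euclidean metric $\sqrt{y/r}$ embeds into $\ell_1$ with constant distortion in deterministic polynomial time; one projects onto four-wise independent sign vectors [LLR95]. The embedded metric is a nonnegative combination of polynomially many threshold cuts.

If $Q'\subseteq Q$ and $|Q'|\ge3|Q|/4$, then the pairwise distances in $Q'$ sum to $\Omega(|Q|^2)$, while its edges have total length $O(w(Q))$. So some threshold cut of $Q'$, with nonempty smaller side $A$, cuts $O(w(Q)|A|/|Q|)$ edges. Starting with $Q'=Q$, remove such sets until at least $|Q|/4$ vertices have been removed. At most $5|Q|/8$ vertices are removed, and $O(w(Q))$ edges are cut.

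If $k\le16k_0$, we output $J=\varnothing$. Otherwise we proceed in two phases.

**Phase 1: shrinking.** Let $\ell=\lceil\log_{4/3}(1/q)\rceil$, and define
$$\phi_j(Q)=\operatorname{out}_P(Q)+\big(2c(\ell-j)+1\big)w(Q).$$
When $Q$ is split, the values of $\phi_{j+1}$ on the two parts sum to at most $\phi_j(Q)$.

Start with $Q=P$ and $j=0$. While $|Q|>4k$, split $Q$, keep the part with the smaller value of $\phi_{j+1}$ per vertex, and increase $j$. After at most $\ell$ steps we have $k\le|Q|\le4k$ and
$$\operatorname{out}_P(Q)+w(Q)\le4q\big(\operatorname{del}(P)+(2c\ell+1)w(P)\big).$$

**Phase 2: fitting the size.** Start with $J=\varnothing$. We maintain $0\le k-|J|\le|Q|$. While $|Q|\ge16k_0$, do the following.

1. Use at most five levels of splitting to divide $Q$ into parts of size at most $|Q|/4$. This cuts at most $5c\,w(Q)$ edges.
2. Sort the parts by increasing weight $w$ per vertex. Let $Q^*$ be the shortest prefix with at least $|Q|/4$ vertices. Then $|Q^*|\le|Q|/2$ and $w(Q^*)\le w(Q)/2$.
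3. While $k-|J|>|Q^*|$, add to $J$ a new part outside $Q^*$. Each part has at most $|Q^*|$ vertices, so $|J|\le k$ is preserved.
4. Replace $Q$ by $Q^*$.

At the end, $k-|J|<16k_0\le\eta^2n$. The weight of $Q$ halves in each iteration, so the cutting costs form a geometric series. Together with Phase 1, this gives
$$\operatorname{out}_P(J)=O\big(q\operatorname{del}(P)+q(\ell+1)w(P)\big).$$
Finally, $q(\ell+1)=O(\sqrt q)$. By the Cauchy–Schwarz and AM–GM inequalities,
$$\sqrt q\,w(P)\le2\sqrt{\operatorname{vol}(P)\cdot q\,y[P]/r}\le\alpha\operatorname{vol}(P)+\frac{q\,y[P]}{\alpha r}.\qquad∎$$

## Appendix B: Proof of Proposition 1.3

View a weighted graph as a symmetric probability distribution $w$ on ordered pairs of vertices, with marginal $w_0$. By [RST12, Theorem 3.5 and Corollary 3.6], the Small-Set Expansion Hypothesis implies the following. For some $c'>0$ and arbitrarily small $\varepsilon>0$, it is NP-hard to distinguish between these cases:

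- **Yes:** some $S$ has $w_0(S)=1/2$ and $w(S\times\bar S)\le\varepsilon$.
- **No:** every $S$ with $1/10<w_0(S)<9/10$ has $w(S\times\bar S)\ge c'\sqrt\varepsilon$.

Let $k$ be a large even upper bound on the number of vertices. Set $n=k^{10}$ and $M=n^2/k^2$. Drop the vertices with $w_0(u)<k^{-2}$. Replace each other vertex $u$ by $\lfloor w_0(u)n\rfloor$ copies, and add isolated vertices to reach $n$. Join distinct copies of $u$ and $v$ independently with probability
$$\frac{w(u,v)}{k^2w_0(u)w_0(v)}\le1.$$

For a cut of this graph, let $f(u)$ be the fraction of the copies of $u$ on its first side, with $f=0$ on dropped vertices. Put
$$\zeta=\sum_{u,v}w(u,v)f(u)(1-f(v)).$$
The expected cost of the cut is $(\zeta\pm O(1/k))M$. By Hoeffding's inequality and a union bound, with high probability all cuts are within $O(n^{3/2})=o(M)$ of their expectations, and the number of edges is $m\le M$.

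In the Yes case, distributing the isolated vertices gives a bisection of cost $b\le2\varepsilon M$.

In the No case, consider a $1/5$-balanced cut and let $S=\{u:f(u)>1/2\}$. Then $w(S\times\bar S)\le4\zeta$. Since $f(u)(1-f(v))+f(v)(1-f(u))\ge\min\{f(u),1-f(u)\}$, we also have $|w_0(S)-\mathbb E_{w_0}f|\le2\zeta$. So either $\zeta\ge1/100$, or $1/10<w_0(S)<9/10$ and $\zeta\ge c'\sqrt\varepsilon/4$. For small $\varepsilon$ and large $k$, every such cut therefore costs at least $c'\sqrt\varepsilon M/5$.

Relabel the vertices uniformly at random. In the Yes case, conditioned on the image of the bisection, the result is a PIE instance with $G$ empty. An algorithm as in the proposition would return a $1/5$-balanced cut of cost at most $(c\sqrt{2\varepsilon}+o(1))M$. For $c=c'/10$, this distinguishes the two cases. ∎
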